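\documentclass[english]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\M}{\overline{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
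\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Av}{\mathbb{E}}
\DeclareMathOperator{\bir}{bir}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\length}{length}

\title[Rational curves on $V_5$ through general points]{Rational curves on $V_5$ through general points: the sharp range of rational connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $d>m\ge 2$, the space of degree $d$ rational curves through $m$ general points of the quintic Fano threefold $V_5$ is shown to be rationally connected if and only if $d\ge 2\lfloor 3m/2\rfloor-5$. It is rational for $d\ge 3m-5$, and its components are of general type for $d\le 3m-8$.
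\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth complex Fano variety of Picard rank one. Following de Jong and Starr \cite{dJS06}, one asks whether the degree $d$ rational curves through $m$ general points of $X$ form a rationally connected family. The variety is \emph{rationally simply connected} if this happens for $m=2$ and all large $d$. It is \emph{strongly} rationally simply connected if, for each $m\ge2$, this happens as soon as $d$ reaches some bound $d_m$. Such properties govern rational points over function fields (cf.~\cite{dJHS11}). The strong one is known for general complete intersections of low degree (\cite{dJS06}, \cite{DeL15}) and, with $d_m$ linear in $m$, for horospherical varieties of Picard rank one (\cite{Zhu26}).

Fanelli, Gruson and Perrin \cite{FGP19} proved that the Fano threefold $V_5\subset\P^6$ is rationally simply connected, with unirational spaces of curves through two points, and asked about the strong property. They establish it in a revised version \cite{FGP} of their paper, so the existence of the bounds $d_m$ for $V_5$ is due to them. Here we find the exact range in which rational connectedness holds. Let $F_{d,m}$ be the general fibre of the evaluation map
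$$\ev_m\colon \M^{\bir}_{0,m}(V_5,d)\to (V_5)^m .$$
Its expected dimension is $2(d-m)$.

\begin{maintheorem}
{\rm (= Theorems~\ref{Thm:Rational}, \ref{Thm:Kodaira} and \ref{Thm:Border})}
Let $d>m\ge2$. Then $\ev_m$ is dominant and the following hold.
\begin{enumerate}
\item If $d\ge 3m-5$, then $F_{d,m}$ is irreducible and rational.
\item If $d=3m-6$ and $m$ is odd, then $F_{d,m}$ is irreducible and rationally connected.
\item In all other cases, every component of $F_{d,m}$ has non-negative Kodaira dimension. If $d\le 3m-8$, every component is of general type.
\end{enumerate}
In particular, $F_{d,m}$ is rationally connected if and only if
$$d\ \ge\ 2\left\lfloor \frac{3m}{2}\right\rfloor-5,$$
and for $m\ge4$ this number is the smallest possible value of $d_m$.
\end{maintheorem}

The proof does not use the rational connectedness results of \cite{FGP19} and \cite{FGP}. We present $V_5$ as the quotient of an open subset of the Lagrangian Grassmannian $\LG(3,6)$ by $\PGL_2$. Rational curves become Lagrangian subbundles, and for $d\ge 3m-5$ these can be constructed by solving linear equations.

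For (3) we follow the method of Harris and Mumford \cite{HM82}, applied to spaces of rational curves by Starr \cite{Sta03}: we write the canonical class in terms of effective and boundary divisors. The effective divisors are jumping loci of the two tautological bundles. The main difficulty is that stable maps to $V_5$ can be obstructed. We therefore compute on a resolution, and show that the jumping loci and the boundary make up for the obstructions along every divisor. The same estimate gives (2).

Section~\ref{Sec:Moduli} collects general facts on the spaces $F_{d,m}$, and Section~\ref{Sec:V5} describes the Lagrangian model. Parts (1), (3) and (2) of the theorem are proved in Sections~\ref{Sec:Rational}, \ref{Sec:Canonical} and \ref{Sec:Border} respectively.

\section{Rational curves through general points}\label{Sec:Moduli}

We work over $\C$. From now on $X=V_5$ and $H$ is the hyperplane class, so $-K_X=2H$. We use the following known facts.
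\begin{itemize}
\item The group $\PGL_2$, with Lie algebra $\g$, acts on $X$ with an open orbit $X^\circ$ (cf.~\cite{MU83}). The map $\g\otimes\O_X\to T_X$ degenerates along a divisor $\Sigma\in|2H|$ with support $X\setminus X^\circ$. In particular, rational curves meeting $X^\circ$ are free.
\item Every point of $X$ lies on at most three lines (cf.~\cite{FN89}), so $X$ contains no plane. Two general points lie on exactly one conic, which is smooth (cf.~\cite[Section~2]{TZ09}).
\item For $d\ge2$ the space $\M_{0,0}(X,d)$ has two irreducible components (cf.~\cite[Theorem~7.9]{LT19}). One consists of the covers of lines. The other, $\M^{\bir}_{0,0}(X,d)$, has dimension $2d$ and its general member is birational onto its image.
\end{itemize}
We write $\M^{\bir}_{0,m}(X,d)$ for the corresponding component of $\M_{0,m}(X,d)$. It contains every stable map whose image is not a line.

\begin{notation}
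Let $m\ge2$, and let $\bx\in X^m$ and $\bt\in(\P^1)^m$ be general. We put $F_{d,m}=\ev_m^{-1}(\bx)$, and we denote by $F^\bt_{d,m}$ the space of degree $d$ morphisms $f\colon\P^1\to X$ with $f(t_i)=x_i$ for all $i$. The latter is empty or smooth of pure dimension $2d+3-3m$. For $m\ge3$ it is a dense open subset of the general fibre of
$$\Psi_m\colon \M^{\bir}_{0,m}(X,d)\to \M_{0,m}\times X^m .$$
\end{notation}

\begin{lemma}\label{Lem:Dominant}
Let $d>m\ge2$. Then $\ev_m$ is dominant. If $2\le m'\le m$ and all components of $F_{d,m'}$ are of general type, then so are all components of $F_{d,m}$.
\end{lemma}

\begin{proof}
For $m=2$, attach lines to the conic through $x_1$ and $x_2$. For $m>2$, the space $F_{d-1,m-1}$ has positive dimension by induction. Its curves sweep out a closed subset of dimension at least two, which meets a line through $x_m$ because $X$ has Picard rank one. Attaching this line gives a point of $F_{d,m}$.

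Forgetting marked points maps the components of $F_{d,m}$ generically finitely onto subvarieties of $F_{d,m'}$. These move in a covering family as $x_{m'+1},\dots,x_m$ vary. The general member of a covering family in a variety of general type is of general type.
\end{proof}

The next lemma is a standard boundary argument (cf.~\cite{dJS06}).

\begin{lemma}\label{Lem:Irreducible}
Let $m\ge3$ and $d\ge4$. If $F^\bt_{d-2,m-1}$ is non-empty and irreducible, then so are $F^\bt_{d,m}$ and $F_{d,m}$.
\end{lemma}

\begin{proof}
Take an $m$-pointed map of degree $d-2$, attach a conic at the last marked point, and move this marking to the conic. We obtain a subvariety $\Delta$ birational to $\M^{\bir}_{0,m}(X,d-2)\times X$. Its general point has free components and no automorphisms, so it is a smooth point of $\M^{\bir}_{0,m}(X,d)$. The map $\Psi_m|_\Delta$ is dominant, with general fibre birational to $F^\bt_{d-2,m-1}$. Hence, after normalising, the finite part of the Stein factorisation of $\Psi_m$ has a rational section and is trivial.
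\end{proof}

\section{The Fano threefold $V_5$ and Lagrangian subbundles}\label{Sec:V5}

\subsection{Commuting symmetric matrices}

Let $W=\C^3$ with its standard scalar product $\langle\,,\rangle$, and let $V$ be the space of traceless symmetric matrices. We identify $\g=\mathfrak{so}(W)$ with $W$. The threefold $X$ has the classical description (cf.~\cite{IM05})
$$X=\{U\in\Gr(2,V)\mid [U,U]=0\}.$$
Let $E$ and $Q$ be the bundles on $X$ with fibres $U^\vee$ and $V/U$. Both have first Chern class $H$. Since $c_2(E)=\frac25H^2$ in the rational Chow ring, we have
\begin{equation}\label{Eq:Chern}
\ch_2(Q)=-\tfrac1{10}H^2,\qquad \ch_2(\ad E)=-\tfrac35H^2,\qquad \ch_2(T_X)=-\tfrac25H^2,
\end{equation}
where $\ad E$ is the bundle of traceless endomorphisms.

\begin{notation}\label{Not:Axes}
A point $x\in X^\circ$ is the plane of matrices which are diagonal in an orthonormal basis $w_1,w_2,w_3$, unique up to order and signs. For $\{p,p',p''\}=\{1,2,3\}$, let $q_p\in Q_x$ be the class of the symmetric product $w_{p'}w_{p''}$. Let $a_p\in E_x$ be the difference of the eigenvalues on $w_{p'}$ and $w_{p''}$. The $q_p$ form a basis of $Q_x$ and the $a_p$ are pairwise independent.

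The three lines through $x$ are
$$l_p=\big\{\operatorname{span}\big(\mathrm{id}-3w_p^2,\ u(w_{p'}^2-w_{p''}^2)+2v\,w_{p'}w_{p''}\big)\ \big|\ [u:v]\in\P^1\big\}.$$
When $x=x_i$ we write $w_{i,p}$, $q_{i,p}$, $a_{i,p}$ and $l_{i,p}$.
\end{notation}

On $l_p$ we have $Q\simeq\O(1)\oplus\O^2$ and $E\simeq\O(1)\oplus\O$. The fibres at $x$ of the summands $\O(1)$ are spanned by $q_p$ and $a_p$. The line meets $\Sigma$ at the two points $u^2+v^2=0$, and a loop around either of them exchanges the axes $w_{p'}$ and $w_{p''}$.

\subsection{The Lagrangian model}

The bundle $W\otimes E$ has a symplectic form with values in $\det E$. The rule $v\mapsto[v,\cdot\,]$ defines a map $Q\to W\otimes E$. It is injective on every fibre, since $X$ contains no plane. Its image is Lagrangian, because
$$\tr\big([v,u_1][v',u_2]-[v,u_2][v',u_1]\big)=-\tr\big(v\,[[u_1,u_2],v']\big)=0$$
for $u_1,u_2\in U$. At $x\in X^\circ$ it sends $q_p$ to a multiple of $w_p\otimes a_p$.

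Let $\mathcal P\to X$ be the $\PGL_2$-bundle of isomorphisms $E_x\simeq\C^2$ up to scalars, and let $\LG$ be the Lagrangian Grassmannian of $W\otimes\C^2$. We obtain an equivariant morphism $\mathcal P\to\LG$. It maps the fibre over $x\in X^\circ$ bijectively onto the set of subspaces $\bigoplus_p w_p\otimes z_p$, where $z_1,z_2,z_3\subset\C^2$ are distinct lines.

\begin{proposition}\label{Prop:LG}
The morphism $\mathcal P\to\LG$ is an isomorphism onto an open subset $\LG^\circ$, and there is an exact sequence
$$0\to\ad E\to\Sym^2Q^\vee\otimes\O(H)\to T_X\to0 .$$
\end{proposition}

\begin{proof}
A general Lagrangian subspace is the graph of a symmetric matrix with distinct eigenvalues. Its eigenlines are unique and orthogonal, so the morphism is birational. The differential descends to a map $T_{\mathcal P}/\PGL_2\to\Sym^2Q^\vee\otimes\O(H)$ of rank six bundles on $X$. Both have first Chern class $2H$, so its determinant is a non-zero constant. Finally, a birational \'etale morphism of smooth varieties is an open immersion.
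\end{proof}

Thus a morphism $f\colon\P^1\to X$ is the same as a pair $(\cE,L)$, up to isomorphism and twist by a line bundle. Here $\cE$ is a rank two bundle on $\P^1$, and $L\subset W\otimes\cE$ is a Lagrangian subbundle with all fibres in $\LG^\circ$. Since $f^*E$ and $f^*Q$ both have degree $\deg f$, we have
\begin{equation}\label{Eq:Degree}
\deg f=3\deg\cE-2\deg L .
\end{equation}

The following lemma will control the obstructions in Section~\ref{Sec:Canonical}.

\begin{lemma}\label{Lem:Generate}
Given finitely many points of $X$, there are maps $\ad E\to T_X$ and $Q^\vee\to T_X$, each of which generates $T_X$ modulo $\g$ at these points.
\end{lemma}

\begin{proof}
A vector $w\in W$ gives a map $E\to(W\otimes E)/Q=Q^\vee(H)$. Its symmetric square gives $\ad E\to\Sym^2Q^\vee\otimes\O(H)$. The image of a section $e\in H^0(E)$ gives, by multiplication, $Q^\vee\to\Sym^2Q^\vee\otimes\O(H)$. We compose both maps with the projection to $T_X$. The required property is open in $(w,e)$, so it is enough to treat one point $x=[U]$.

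Let $0\neq u\in U$ have annihilator $z\subset E_x$ and centraliser $Z(u)\subset V$. Then $Q_x\cap(W\otimes z)=Z(u)/U$. The stabiliser of $u$ in $\g$ has dimension at most one, so $\dim Z(u)=5-\dim[\g,u]\le3$. Equality gives a line through $x$, so it holds for only finitely many $[u]$. Hence, in a general basis $e_1,e_2$ of $E_x$, the space $Q_x$ is the graph of a symmetric matrix $A$ whose eigenspaces have dimension one.

Choose a cyclic vector $w$ for $A$, and choose $e$ with $e(x)=e_2$. In the tangent space $\Sym^2W$ of $\LG$, the images of our two maps are
$$\operatorname{span}\big(w^2,\ w\cdot Aw,\ (Aw)^2\big)\qquad\text{and}\qquad w\cdot W,$$
and the image of $\g$ is $[\g,A]$. A symmetric matrix $A'$ orthogonal to $[\g,A]$ commutes with $A$. If it is also orthogonal to one of the two images, then $\langle A'w,A^iw\rangle=0$ for $i=0,1,2$. So $A'w=0$, and therefore $A'=0$.
\end{proof}

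\subsection{Splitting types}

Let $\cF$ be a vector bundle, and fix a subbundle of its restriction to a smooth divisor. The \emph{positive modification} of $\cF$ along this subbundle is the sheaf of sections with at most a simple pole on the divisor and polar part in the subbundle.

A bundle on $\P^1$ is \emph{balanced} if it has the form $\cF^+\oplus\O(n)^s$, where $s>0$ and $\cF^+$ is a possibly empty sum of copies of $\O(n+1)$. Its positive modification along a subspace of a fibre is again balanced if the subspace is \emph{transverse} to $\cF^+$, that is, if their intersection has the smallest possible dimension.

\begin{lemma}\label{Lem:Balanced}
Let $d\ge2$, let $(f,\bt)\in\M^{\bir}_{0,m}(X,d)$ be general and put $x_i=f(t_i)$.
\begin{enumerate}
\item The monodromy along $f^{-1}(X^\circ)$ induces all permutations of the three axes.
\item The bundles $f^*E$ and $f^*Q$ are balanced.
\item The positive modification of $f^*Q$ along any set of the vectors $q_{i,p}$ is balanced. So is that of $f^*E$ along any one of the $a_{i,p}$.
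\end{enumerate}
\end{lemma}

\begin{proof}
We specialise $f$ to the union of a general curve $C$ of degree $d-1$ and a line $l_p\neq C$ through a general point of $C$. Loops on this union persist in a smoothing. For $d=2$ they give two different transpositions, and (1) follows by induction.

For (2), the bundle $Q|_C$ is balanced by induction. Choose $p$ with $q_p\notin(Q|_C)^+$. Twist $Q$ by the line bundle of degree $n+1$ on $C$ and $-1$ on $l_p$. The result has the same cohomology as the $n$-th twist of the positive modification of $Q|_C$ along $q_p$. So $h^0$ or $h^1$ vanishes for each $n$, and $f^*Q$ is balanced by semicontinuity. The argument for $E$ is the same.

For (3), modify at one point $t_i$ after the other. Given a balanced bundle $\cF$ obtained so far and a general point $t$, some subset of the basis $q_1,q_2,q_3$ of any prescribed size is transverse to $\cF^+_t$. By (1), all subsets of that size are transverse. The same applies to the $a_p$.
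\end{proof}

\section{Rationality in high degree}\label{Sec:Rational}

\begin{theorem}\label{Thm:Rational}
Let $d>m\ge2$ and $d\ge3m-5$. Then $F^\bt_{d,m}$ and $F_{d,m}$ are non-empty, irreducible and rational.
\end{theorem}

We impose point conditions by symplectic Hecke modifications, as in \cite{CCH19}. Given a rank two bundle $\cE$ and Lagrangian subspaces $\Lambda_i\subset W\otimes\cE_{t_i}$, let
\begin{equation}\label{Eq:V}
\cV\subset W\otimes\cE
\end{equation}
be the sheaf of sections whose value at each $t_i$ lies in $\Lambda_i$. It has a non-degenerate symplectic form with values in $\O(\deg\cE-m)$. A Lagrangian subbundle $L\subset W\otimes\cE$ has fibres $L_{t_i}=\Lambda_i$ if and only if it is contained in $\cV$.

\begin{proof}[Proof of Theorem~\ref{Thm:Rational} for $d\neq3m-4$]
Let $(f,\bt)$ be general and put $x_i=f(t_i)$. Write $f^*Q=\O(n_1)\oplus\O(n_2)\oplus\O(n_3)$ with $n_1\ge n_2\ge n_3\ge n_1-1$. Checking the three residues of $d$ modulo $3$, we see that our assumptions give
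\begin{equation}\label{Eq:n2}
d-m-2n_2\ge-1 .
\end{equation}

We first normalise $f^*E$. Put $\cE_0=E_{x_1}\otimes\O(\lceil d/2\rceil)$, and identify its fibre at $t_1$ with $E_{x_1}$. For $d$ even, let $\cE=\cE_0$. For $d$ odd, let $\cE\subset\cE_0$ consist of the sections whose value at $t_2$ lies in a line $\lambda\subset E_{x_1}$, and let $z_{2,1}$ be the kernel of $\cE_{t_2}\to(\cE_0)_{t_2}$. These bundles $\cE$ are parametrised by a variety $B_0$, which is a point or $\P^1$. By Lemma~\ref{Lem:Balanced}, there is a unique choice of $\cE$ and of an isomorphism $f^*E\simeq\cE$ which is the identity at $t_1$ and, for $d$ odd, sends $a_{2,1}$ into $z_{2,1}$. Put also $z_{1,p}=\C a_{1,p}$.

By Proposition~\ref{Prop:LG}, a neighbourhood of $f$ in $F^\bt_{d,m}$ is then an open subset of the space of pairs $(\cE,L)$, where $\cE\in B_0$ and $L\subset W\otimes\cE$ is a Lagrangian subbundle of degree $d$ with
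\begin{equation}\label{Eq:Lambda}
L_{t_i}=\Lambda_i:=\textstyle\bigoplus_p w_{i,p}\otimes z_{i,p}\qquad(1\le i\le m).
\end{equation}
The lines $z_{i,p}\subset\cE_{t_i}$ not prescribed above are arbitrary.

Next we choose a flag $L_1\subset L_2\subset L$. Fix a general vector $v\in Q_{x_1}$ and a general subspace $Q'\subset Q_{x_1}$ of codimension $\#\{s>1\mid n_s=n_1\}$. There is a unique subbundle $L_1\simeq\O(n_1)$ of $L$ whose fibre at $t_1$ lies in $Q'$. There is a unique $L_2$ with $L_2/L_1\simeq\O(n_2)$, provided that for $n_2=n_3$ we require $v\in(L_2)_{t_1}$. We now construct such flags one step at a time.

\emph{The bundle $L_1$.} It is given by $\xi\in H^0(W\otimes\cE(-n_1))$ up to scalars. Put $\xi_{i,p}=\langle\xi(t_i),w_{i,p}\rangle\in\cE_{t_i}$. We impose $\xi(t_1)\in Q'$ and, for $d$ odd, $\xi_{2,1}\in z_{2,1}$. These linear conditions are independent. Indeed, $\cE(-n_1)$ is globally generated, and for $d$ odd it has a summand of positive degree whose fibre at $t_2$ is not $z_{2,1}$. So the solutions form a projective bundle $B_1\to B_0$.

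For our map $f$, the bundle $L_1$ depends only on $f$, $t_1$ and $Q'$. Lemma~\ref{Lem:Balanced}(1) therefore gives $\xi_{i,p}\ne0$ for all $i\ge2$ and all $p$. Near this point of $B_1$, the section $\xi$ determines the remaining lines $z_{i,p}=\C\xi_{i,p}$. It thus determines the spaces \eqref{Eq:Lambda} and the bundle $\cV\supset L_1$. We take orthogonal complements in $\cV$.

\emph{The bundle $L_2$.} It is given by a section of $(L_1^\perp/L_1)(-n_2)$. For $f$, the bundle $L_1^\perp/L_1$ has a filtration with quotients of degrees
$$n_2,\quad n_3,\quad d-m-n_3,\quad d-m-n_2 .$$
By \eqref{Eq:n2}, its twist by $-n_2$ has no $H^1$. If $n_2=n_3$, the requirement on $v$ is one non-trivial linear condition. We get a projective bundle $B_2$ over an open subset of $B_1$ containing the point given by $f$.

\emph{The bundle $L$.} It is given by a section of $(L_2^\perp/L_2)(-n_3)$, which again has no $H^1$. We get a projective bundle $B_3$ over an open subset of $B_2$.

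All three are projectivisations of vector bundles, so $B_3$ is irreducible and rational. A neighbourhood of $f$ in $F^\bt_{d,m}$ is isomorphic to an open subset of $B_3$. The conditions used are also open in $(\bt,\bx)$, so $F^\bt_{d,m}$ is non-empty for general $(\bt,\bx)$. The argument applies to a general point of any of its components, so $F^\bt_{d,m}$ is irreducible and birational to $B_3$.

For fixed $\bx$, the construction works over the generic point of $\M_{0,m}$. So $F_{d,m}$ is rational if $m\ge3$. If $m=2$, then $F_{d,2}$ is birational to the quotient of $F^\bt_{d,2}$ by the group $\mathbb G_m$ fixing $t_1$ and $t_2$. This group acts trivially on $B_0$ and linearly on the three vector bundles. These have generic bases of semi-invariant sections, so $\C(B_3)$ is generated by algebraically independent semi-invariants. The invariant field is generated by a lattice of monomials in them, and is purely transcendental.
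\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Rational} for $d=3m-4$]
Here $m\ge3$. By the previous case, $F':=F^\bt_{d-2,m-1}$ is rational over the field of definition of $\bt$. By Lemma~\ref{Lem:Irreducible}, $F^\bt_{d,m}$ is irreducible, of dimension $\dim F'+1$. It suffices to construct, over the same field, a generically injective rational map $F'\times\P^1\dashrightarrow F^\bt_{d,m}$.

Let $f'\in F'$ be general. Put $\cE=f'^*E$, $L'=f'^*Q\simeq\O(m-2)^3$ and $y=f'(t_m)$. On the conic through $y$ and $x_m$ we have $E\simeq\O(1)^2$ and $Q\simeq\O(1)^2\oplus\O$. So the conic lifts to a line in $\LG^\circ$, consisting of the Lagrangian subspaces of $W\otimes E_y$ which contain a certain plane $\Pi\subset Q_y$. Let $\Lambda_m$ be the point of this line over $x_m$, and put $\Lambda_i=L'_{t_i}$ for $i<m$. Form $\cV$ as in \eqref{Eq:V}. Let $L_2\simeq\O(m-2)^2$ be the subbundle of $L'$ with fibre $\Pi$ at $t_m$.

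The bundle $L_2^\perp/L_2$, formed in $\cV$, has degree $2m-6$ and contains the subbundle $(L'\cap\cV)/L_2\simeq\O(m-3)$. It is therefore $\O(m-3)^2$. We obtain a pencil of Lagrangian subbundles $L^s\simeq\O(m-2)^2\oplus\O(m-3)$ of $\cV$, with $L^0=L'\cap\cV$. The fibre of $L_2^\perp/L_2$ at $t_i$ surjects onto $\Lambda_i/(L_2)_{t_i}$. So, for each $i$, exactly one member fails to be a subbundle of $W\otimes\cE$ at $t_i$. For $i=m$ this member is $L^0$.

For small $s\neq0$, all fibres of $L^s$ lie in $\LG^\circ$. Away from $t_m$ this holds because they are close to those of $L'$. For $t$ near $t_m$, every Lagrangian subspace containing $(L_2)_t$ lies in $\LG^\circ$. By \eqref{Eq:Degree}, the pair $(\cE,L^s)$ defines a point of $F^\bt_{d,m}$. From this point we recover $\cV$ and $L_2=(L^s)^+$, hence the pencil. We then recover $L'$ as the saturation of the member which fails at $t_m$. This proves generic injectivity.
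\end{proof}

\section{The canonical class in low degree}\label{Sec:Canonical}

\begin{theorem}\label{Thm:Kodaira}
Let $d>m$. If $d\le3m-7$, or if $d=3m-6$ and $m$ is even, then every component of $F_{d,m}$ has non-negative Kodaira dimension. If $d\le3m-8$, every component is of general type.
\end{theorem}

By Lemma~\ref{Lem:Dominant} it is enough to consider
$$d=3m-6-r>m,\qquad 0\le r\le4,$$
which we assume in this section. Let $\epsilon\in\{0,1\}$ be the parity of $d$. Then
\begin{equation}\label{Eq:Range}
m\ge4,\qquad r+\epsilon\equiv m\pmod2,\qquad r+\epsilon\le\min(5,m-2).
\end{equation}
We allow the case $(r,\epsilon)=(0,1)$, which is needed in Section~\ref{Sec:Border}. For $\QQ$-divisors, $\sim$ denotes $\QQ$-linear equivalence, and $D\succeq D'$ means that $D-D'$ is equivalent to an effective $\QQ$-divisor.

\subsection{A lower bound for the canonical class}

Let $M$ be any projective resolution of $\M^{\bir}_{0,m}(X,d)$, and let $F$ be a component of the general fibre of $M\to X^m$. Normalising $(t_1,t_2,t_3)=(0,1,\infty)$, we get a rational map $f\colon\P^1\times M\dashrightarrow X$ and $m$ rational sections. Over each codimension one point of $M$, we repeatedly blow up the points where $f$ is undefined or two sections meet. After removing a subset of codimension two from $M$, which does not affect divisors on $F$, we obtain a family
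$$\pi\colon\cS\to M,\qquad f\colon\cS\to X,$$
with $\cS$ smooth and with disjoint sections $\sigma_1,\dots,\sigma_m$. The singular fibres lie over a smooth divisor $\partial$, whose preimage has normal crossing support. They need not be reduced.

Put $\sigma=\sum\sigma_i$ and $\psi=-\pi_*(\sigma^2)$. Let $\omega$ be the relative canonical class and $h$ the pull-back of a point of $\P^1$. Since $R\pi_*\O_\cS=\O_M$, Grothendieck--Riemann--Roch reads
\begin{equation}\label{Eq:GRR}
c_1(R\pi_*\cF)=\pi_*\big(\ch_2(\cF)-\tfrac12c_1(\cF)\,\omega\big).
\end{equation}

\begin{notation}
Let $D\subset F$ be a prime divisor. Restrict the family to the germ of a general curve transverse to $D$. The resulting surface $S$ is obtained from a product by $N=N_D\ge0$ blow-ups. Let $\Phi$ be its special fibre and $C_0$ the strict transform of the original fibre. Let $C_1,\dots,C_N$ be the \emph{total} transforms of the exceptional curves. For $i,j\ge1$ we have $C_i\cdot C_j=-\delta_{ij}$, and $\omega=-2h+\sum_{j\ge1} C_j$. We put
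$$e_j=H\cdot C_j,\qquad k_j=\sigma\cdot C_j,\qquad \ell=\ell_D=\length R^1\pi_*(f^*T_X|_S).$$
By construction $0\le k_j\le m-2$, and $e_j\ge1$ whenever $k_j\le1$.
\end{notation}

For unobstructed stable maps, the next lemma reduces to the canonical class formula of \cite{Pan95} and \cite{dJS17}.

\begin{lemma}\label{Lem:K}
On $F$ we have
$$K_F+\partial+\sum_D\ell_DD\ \succeq\ \tfrac25\pi_*(H^2)+\pi_*(H\omega)+\pi_*(\omega^2)+\psi .$$
\end{lemma}

\begin{proof}
We prove this on $M$ and restrict to $F$. Put $R=\pi^*\partial-(\pi^*\partial)_{\rm red}$. There is an exact sequence
$$0\to\cT\to T_\cS\big(-\log((\pi^*\partial)_{\rm red}+\sigma)\big)\to\pi^*T_M(-\log\partial)\to0,$$
with $\cT=\O(-\omega-\sigma+R)$. Let $\cN=f^*T_X/\cT$. The differential of $f$ induces a map $T_M(-\log\partial)\to\pi_*\cN$. It is an isomorphism at the generic point, by the deformation theory of pointed maps. So $K_M+\partial\succeq-c_1(\pi_*\cN)$. As $R^1\pi_*\cN$ is a quotient of the torsion sheaf $R^1\pi_*f^*T_X$, we get
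$$K_M+\partial+c_1(R^1\pi_*f^*T_X)\ \succeq\ -c_1(R\pi_*f^*T_X)+c_1(R\pi_*\cT).$$
By \eqref{Eq:Chern} and \eqref{Eq:GRR}, the first term on the right is $\frac25\pi_*(H^2)+\pi_*(H\omega)$. The divisor $R$ is disjoint from $\sigma$, and adjunction on the reduced fibres gives $\pi_*(R\omega)=\pi_*(R^2)$. So the second term is $\pi_*(\omega^2)+\psi-\pi_*(R^2)$. Finally, $-\pi_*(R^2)$ is effective because $R$ is vertical.
\end{proof}

\subsection{Jumping divisors}

\begin{definition}
For a torsion-free sheaf $\cF$ on $S$ which is trivial on the generic fibre, put
$$\nu_D(\cF)=\nu(\cF)=\length R^1\pi_*\cF(-h)-\tfrac12\sum_{j=1}^N c_1(\cF)\cdot C_j .$$
For $y\in\mathbb Z$, let $P(y)$ be the minimum of $\frac12(y_1^2+y_2^2+y_3^2)$ over triples of integers with sum $y$.
\end{definition}

The function $P$ is even, and takes the values $0,\frac12,1,\frac32,3,\frac92$ at $0,\dots,5$. It satisfies
\begin{equation}\label{Eq:P}
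P(y)\ge\tfrac12|y|,\qquad P(y)\ge\tfrac32|y|-3 .
\end{equation}
If $\cF$ is a vector bundle on the family over $F$, trivial on the general fibre, then \eqref{Eq:GRR} applied to $\cF(-h)$ gives
\begin{equation}\label{Eq:Nu}
-\pi_*\ch_2(\cF)\sim\sum_D\nu_D(\cF)\,D .
\end{equation}

\begin{lemma}\label{Lem:Nu}
Let $\cF$ be a torsion-free sheaf on $S$, trivial on the generic fibre.
\begin{enumerate}
\item If $\cF'\subset\cF$ and $\cG=\cF/\cF'$ is supported on $\Phi$, with associated $1$-cycle $\Gamma$, then $\nu(\cF')=\nu(\cF)+\chi(\cG)+\frac12\omega\cdot\Gamma$.
\item If $\cF=L\otimes I_Z$ with $L$ invertible and $Z$ finite, then $\nu(\cF)=\length Z+\frac12\sum_j(L\cdot C_j)^2$.
\item If $\cF$ has rank three, then $\nu(\cF)\ge\sum_jP(c_1(\cF)\cdot C_j)$.
\item If $\cF$ is locally free of rank two, then $\nu(\ad\cF)=4c+\sum_js_j^2$ for some integers $c\ge0$ and $s_j\equiv c_1(\cF)\cdot C_j\pmod2$.
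\end{enumerate}
\end{lemma}

\begin{proof}
All such sheaves satisfy $\pi_*\cF(-h)=0$. Hence $\nu$ is additive on short exact sequences of them. In (1), the length increases by $\chi(\cG)-h\cdot\Gamma$, and the formula follows from $\omega=-2h+\sum C_j$.

In (2), write $L=\O(-\Gamma)$ with $\Gamma$ effective and vertical. Then (1) gives $\nu(\cF)=\length Z-\frac12\Gamma^2$, as claimed. For (3), extend a trivial flag on the generic fibre to a filtration with torsion-free quotients, and apply (2).

For (4), write in the same way $0\to L_1\to\cF\to L_2\otimes I_Z\to0$ and tensor with $\cF^\vee$. By (1) and (2), the formula holds with $c=\length Z$ and $s_j=(L_1-L_2)\cdot C_j$.
\end{proof}

Applying \eqref{Eq:Nu} to the line bundles $\O(\omega+2h)$ and $\O(\sigma_i-\sigma_{i'})$, we find
\begin{equation}\label{Eq:Psi}
\pi_*(\omega^2)\sim-\sum_DN_DD,\qquad \psi\sim\sum_D\Big(\sum_j\frac{k_j(m-k_j)}{m-1}\Big)D .
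\end{equation}

We now modify the tautological bundles to make them trivial on the general fibre. Over $F$ the section $\sigma_i$ is contracted to $x_i$. Let $J$ and $J'$ be subsets of $\{1,\dots,m\}\times\{1,2,3\}$ with $r$ and $\epsilon$ elements. Let $Q_J$ be the positive modification of $f^*Q$, on the sections $\sigma_i$, along the $q_{i,p}$ with $(i,p)\in J$. Define $E_{J'}$ from $f^*E$ and the $a_{i,p}$ in the same way. By Lemma~\ref{Lem:Balanced}, the rank three bundles
$$\cA=\ad E_{J'},\qquad \cB=Q_J^\vee(\omega+\sigma)$$
are trivial on the general fibre. Put $\alpha=\nu_D(\cA)$ and $\beta=\nu_D(\cB)$. We choose $(J,J')$ uniformly at random, and write $\Av$ for the average.

A single modification on $\sigma_i$ adds $\ch\O_{\sigma_i}(\sigma_i)$ to the Chern character. The classes $H$ and $\omega+\sigma$ are trivial on $\sigma_i$. So \eqref{Eq:Chern} and \eqref{Eq:Nu} give
\begin{align*}
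\textstyle\sum_D\Av(\alpha)D&\sim\tfrac35\pi_*(H^2)+\tfrac{\epsilon}{m}\psi,\\
\textstyle\sum_D\Av(\beta)D&\sim\tfrac1{10}\pi_*(H^2)+\pi_*(H\omega)-\tfrac32\big(\pi_*(\omega^2)+\psi\big)+\tfrac{r}{2m}\psi .
\end{align*}
Together with Lemma~\ref{Lem:K} and \eqref{Eq:Psi}, this yields
\begin{equation}\label{Eq:Main}
K_F+\partial\ \succeq\ \sum_DA_D\,D,\qquad A_D:=\Av\big(\beta+\tfrac12\alpha\big)-\ell+\sum_{j=1}^Nb_j,
\end{equation}
where
$$b_j=\Big(\frac52-\frac{r+\epsilon}{2m}\Big)\frac{k_j(m-k_j)}{m-1}-\frac52 .$$
If $N=0$, the special fibre is a free curve, so $\ell=0$ and $A_D\ge0$. The components of $\partial$ are the subject of the next result.

\subsection{The local inequality}

\begin{proposition}\label{Prop:Local}
Let $D\subset F$ be a prime divisor with $N\ge1$.
\begin{enumerate}
\item If $N=e_1=k_1=1$, then $A_D\ge1+\frac{r-\epsilon}{3m}$. If moreover $d$ is odd and $f^*E|_{C_0}$ is not balanced, then $A_D\ge1$.
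\item In all other cases $A_D\ge1$.
\item If $r\ge2$ and some $k_j$ is non-zero, then $A_D>1$.
\end{enumerate}
\end{proposition}

We first record some numerical data. Let $r_j$ (resp.~$\epsilon_j$) be the number of pairs $(i,p)$ in $J$ (resp.~$J'$) with $\sigma_i\cdot C_j=1$. Their averages are $rk_j/m$ and $\epsilon k_j/m$. We have
$$c_1(E_{J'})\cdot C_j=e_j+\epsilon_j,\qquad y_j:=-c_1(\cB)\cdot C_j=e_j+r_j+3-3k_j .$$
If $k_j=0$ then $b_j=-\frac52$, and if $k_j=1$ then $b_j=-\frac{r+\epsilon}{2m}$. If $k_j\ge2$, then \eqref{Eq:Range} gives
\begin{equation}\label{Eq:b}
b_j\ge\tfrac12\ \ (m=4),\qquad b_j\ge\tfrac45\ \ (m=5,6),\qquad b_j\ge\tfrac52-\tfrac{10}m>1\ \ (m\ge7).
\end{equation}
Note also that $r\ge2$ forces $m\ge5$.

\begin{proof}[Proof of Proposition~\ref{Prop:Local} when $\ell=0$]
By Lemma~\ref{Lem:Nu} we have $A_D\ge\sum u_j$, where
$$u_j=\Av P(y_j)+\tfrac12\operatorname{Prob}(e_j+\epsilon_j\text{ is odd})+b_j .$$

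If $k_j=0$, then $u_j=1$ for $e_j=1$, and $u_j\ge2$ for $e_j\ge2$.

If $k_j=1$, then $\Av P(y_j)\ge\frac12e_j+\frac r{2m}$. So $u_j\ge1-\frac\epsilon m\ge\frac34$ for $e_j=1$, and $u_j\ge\frac12e_j$ for $e_j\ge2$. If $e_j=2$ and $r\ge2$, the inequality is strict, since $y_j=4$ occurs and $P(4)=3$.

If $k_j\ge2$, we claim that $u_j\ge1$, strictly for $m\ge5$. We may assume $b_j\le1$. Then $\min(k_j,m-k_j)=2$, and $(m;r,\epsilon)$ is one of the following.
\begin{itemize}
\item $(4;0,0)$. Here $b_j=\frac56$ and $y_j=e_j-3$, so $y_j\neq0$ or $e_j$ is odd. Thus $u_j\ge\frac43$.
\item $(4;1,1)$. Here $b_j=\frac12$, and each of $r_j$, $\epsilon_j$ is $0$ or $1$ with equal probability. Thus $u_j\ge\frac14+\frac14+\frac12$.
\item $(5;2,1)$, $(5;3,0)$, $(6;3,1)$ or $(6;4,0)$. The most likely value of $r_j$ has probability $\frac{54}{105}$, $\frac{216}{455}$, $\frac{396}{816}$ or $\frac{1320}{3060}$, which is less than $\frac35$. Thus $\Av P(y_j)>\frac15$ and $u_j>1$.
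\end{itemize}

These bounds prove the proposition except when $N=e_1=k_1=1$. In that case $C_1$ maps isomorphically onto a line $l_{i,p}$. By definition,
$$\beta=\tfrac12(1+r_1)+\length R^1\pi_*\cB(-h).$$
If $(i,p)\in J$, then $\cB|_{C_1}$ has a summand $\O(-2)$, so this length is positive. Hence $\Av(\beta)\ge\frac12+\frac r{2m}+\frac r{3m}$.

If $\epsilon_1=0$, then $\alpha\ge1$. If $(i,p)\in J'$, then $E_{J'}|_{C_1}\simeq\O(2)\oplus\O$, so $\alpha>0$, and $\alpha\ge4$ by Lemma~\ref{Lem:Nu}(4). Hence $\Av(\alpha)\ge1-\frac\epsilon m+\frac{4\epsilon}{3m}$. Adding up, we get $A_D\ge1+\frac{r-\epsilon}{3m}$.

Finally, let $d$ be odd and $f^*E|_{C_0}$ unbalanced. For $J'=\{(i,p')\}$ with $p'\neq p$ we then have $H^1(C_0,\cA(-h))\neq0$, so again $\alpha\ge4$. This adds $\frac4{3m}$ to the bound for $A_D$.
\end{proof}

When $\ell>0$, we use the obstruction to produce subsheaves of $\cA$ and $\cB$.

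\begin{lemma}\label{Lem:Obstruction}
Assume $\ell>0$. There is a non-zero effective divisor $\Gamma$ supported on $\Phi$ and disjoint from $\sigma$, such that the numbers $\gamma_j=\Gamma\cdot C_j$ satisfy
$$\alpha-\ell\ge\sum_jP(\gamma_j)-\tfrac12\omega\cdot\Gamma,\qquad \beta-\ell\ge\sum_jP(y_j+\gamma_j)-\tfrac32\omega\cdot\Gamma$$
for all $J$ and $J'$. Moreover, $\gamma_j\le1$ whenever $e_j=k_j=1$.
\end{lemma}

\begin{proof}
Let $T'\subset f^*T_X$ be the subsheaf on $S$ generated by global sections, and let $\cG$ be the quotient. Since $R^1\pi_*T'=0$, we have $H^0(\cG)=0$ and $\chi(\cG)=-\ell$. Thus $\cG$ is a pure sheaf supported on $\Phi$, with non-zero $1$-cycle $\Gamma$. It follows that $T'$ is a globally generated vector bundle with determinant $\O(2H-\Gamma)$. It contains $\g\otimes\O_S$, so $\Gamma\le f^*\Sigma$. In particular $\Gamma$ is disjoint from $\sigma$.

Near $\Gamma$ we have $\cA=f^*\ad E$ and $\cB=f^*Q^\vee(\omega)$. Apply Lemma~\ref{Lem:Generate} to the image of one point on each component of $\Gamma$. We get maps $\cA\to\cG$ and $\cB\to\cG(\omega)$ with cokernels of finite length. By Lemma~\ref{Lem:Nu}(1), their kernels satisfy
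$$\nu(\cA')\le\alpha-\ell+\tfrac12\omega\cdot\Gamma,\qquad\nu(\cB')\le\beta-\ell+\tfrac32\omega\cdot\Gamma .$$
The two inequalities now follow from Lemma~\ref{Lem:Nu}(3).

Let $e_j=k_j=1$. The connected curve $C_j$ maps onto a line through some $x_i$. The centre of the $j$-th blow-up lies on a section, so $C_j$ meets the rest of the fibre in a single point. The line meets $\Sigma$ in two points; choose one of them, $x$, which is not the image of that single point. Every vertical component of $f^*\Sigma$ meeting $C_j\cap f^{-1}(x)$ is then contained in this set. Near this set $f^*\Sigma$ is principal, so by negative definiteness it has a horizontal component meeting $C_j$.

Hence the effective divisor $f^*\Sigma-\Gamma$ meets $C_j$ and does not contain its whole support. It is nef on $\Phi$, so its degree $2-\gamma_j$ on $C_j$ is positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Local} when $\ell>0$]
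Write $\Gamma=c\,\Phi-\sum\gamma_jC_j$, where $c$ is the multiplicity of $C_0$ in $\Gamma$. From $\Gamma\cdot\sigma=0$ we get $mc=\sum k_j\gamma_j$, so $\omega\cdot\Gamma=\sum(1-\frac{2k_j}m)\gamma_j$. Now write
$$\beta+\tfrac12\alpha-\ell=\tfrac12\big(\beta+(\beta-\ell)+(\alpha-\ell)\big).$$
Lemmas~\ref{Lem:Nu} and \ref{Lem:Obstruction} give $A_D\ge\sum v_j$, where
$$v_j=\tfrac12\Av\big(P(y_j)+P(y_j+\gamma_j)+P(\gamma_j)\big)-\Big(1-\frac{2k_j}m\Big)\gamma_j+b_j .$$
We bound each $v_j$ using \eqref{Eq:P}, and drop the index $j$.

\emph{Case $k=0$.} Use the second bound of \eqref{Eq:P} for $P(y)$ and $P(y+\gamma)$, and the first for $P(\gamma)$. This gives $v\ge\frac32e-1+\frac14(|\gamma|-\gamma)$. So $v\ge\frac12$, and $v\ge1$ if $\gamma<0$.

\emph{Case $k=1$.} The first bound, used three times, gives
$$v\ge\tfrac12-\tfrac1{2m}+\tfrac14(\gamma+|\gamma|)-\big(1-\tfrac2m\big)\gamma .$$
So $v\ge\frac3{2m}$ if $\gamma\in\{0,1\}$, and $v\ge\frac32-\frac5{2m}$ if $\gamma<0$. If $\gamma\ge2$, then $e\ge2$ by Lemma~\ref{Lem:Obstruction}. Using the second bound for $P(y+\gamma)$ instead, we get $v\ge e-\frac32+\frac{2\gamma}m-\frac1{2m}\ge\frac12$.

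\emph{Case $k\ge2$.} Since $P(y)+P(y+\gamma)\ge\frac12|\gamma|$, the first term of $v$ is at least $\max(\frac12|\gamma|,|\gamma|-\frac32)$. Also $|1-\frac{2k}m|\le1-\frac4m$. For $m\le8$ we conclude that $v\ge b$. For $m>8$, averaging the two entries of the maximum with weights $\frac8m$ and $1-\frac8m$ gives $v\ge b-\frac32(1-\frac8m)\ge1+\frac2m$.

In particular, every $v_j$ is at least $\frac3{2m}$. It remains to add up, using that some component of $\Phi$ is disjoint from $\sigma$.

Suppose that some $k_j\ge2$. Then $N\ge2$, and \eqref{Eq:b} gives $A_D>1$ if $m\ge5$, or if $m=4$ and $N\ge3$. If $m=4$ and $N=2$, the other index has $k\neq1$, for otherwise all three components would meet $\sigma$. So $A_D\ge\frac12+\frac12$.

Suppose that all $k_j\le1$. If $c>0$, no section meets $C_0$, so $N\ge m$ and $A_D\ge\frac32$. If $c=0$, consider the first blow-up whose exceptional curve has strict transform contained in $\Gamma$. Its index $j$ satisfies $\gamma_j<0$. If $k_j=1$, then $N\ge2$ and $A_D\ge\frac32-\frac1m>1$. If $k_j=0$, then $A_D\ge1$, and the inequality is strict when $N\ge2$.

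This proves (2) and (3). The case $N=k_1=1$ does not occur when $\ell>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Kodaira}]
In the cases of the theorem we have $r\ge\epsilon$. By \eqref{Eq:Main} and Proposition~\ref{Prop:Local}, $K_F\succeq0$.

If $r\ge2$, then Proposition~\ref{Prop:Local}(3) and \eqref{Eq:Psi} give $K_F\succeq\eta\psi$ for some rational $\eta>0$. Applying \eqref{Eq:Nu} to $\O(mH-d\sigma)$ gives $d^2\psi\succeq m^2\pi_*(H^2)$. The class $\pi_*(H^2)$ is that of the divisors of curves meeting a codimension two linear subspace of $\P^6$. These divisors define the map from $F$ to the Chow variety, which is generically finite. So $\pi_*(H^2)$ is big, and hence so is $K_F$.
\end{proof}

\section{The degree $3m-6$}\label{Sec:Border}

\begin{theorem}\label{Thm:Border}
Let $m\ge5$ be odd and $d=3m-6$. Then $F^\bt_{d,m}$ is birational to a Fano variety with canonical singularities, and $F_{d,m}$ is irreducible and rationally connected.
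\end{theorem}

Both spaces are non-empty and irreducible by Theorem~\ref{Thm:Rational} and Lemma~\ref{Lem:Irreducible}. We first give a determinantal model of $F^\bt_{d,m}$.

Write $m=2s+1$ and $n=3s$, and choose a coordinate $t$ in which all $t_i$ are finite. For general $f\in F^\bt_{d,m}$ we have
$$\cE:=f^*E(2-m)\simeq\O(s)\oplus\O(s-1),\qquad L:=f^*Q(2-m)\simeq\O^3 .$$
By Lemma~\ref{Lem:Balanced}(3), no $a_{i,p}$ lies in $\O(s)$. So $a_{i,p}$ is proportional to $(z_{i,p},1)$, where $z_{i,p}$ is now a complex number. An automorphism of $\cE$ replaces $z_{i,p}$ by $\lambda z_{i,p}+\mu+\mu't_i$. We obtain a rational map
$$\zeta\colon F^\bt_{d,m}\dashrightarrow\P(\C^{3m}/\C^2)=\P^{2n}.$$

Let $W_{<s}$ be the $n$-dimensional space of $W$-valued polynomials of degree less than $s$. For a $W$-valued polynomial $\xi$, put $\xi_{i,p}=\langle\xi(t_i),w_{i,p}\rangle$. Let $\tau_i=\prod_{i'\ne i}(t_i-t_{i'})^{-1}$, so that $\sum\tau_i\varphi(t_i)=0$ for every polynomial $\varphi$ of degree at most $m-2$. The symmetric form
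$$\Omega_z(\xi,\xi')=\sum_{i,p}\tau_i\,z_{i,p}\,\xi_{i,p}\,\xi'_{i,p}$$
on $W_{<s}$ then depends only on the class of $z$ in $\C^{3m}/\C^2$.

\begin{lemma}\label{Lem:Determinantal}
The map $\zeta$ is birational onto its image, which has codimension six. At a general point of the image, $\Omega_z$ has corank three, and the scheme where the corank is at least three is smooth and coincides with the image.
\end{lemma}

\begin{proof}
The point $z$ determines the spaces $\Lambda_i=L_{t_i}$, hence the bundle $\cV$ of \eqref{Eq:V}. A section of $\cV$ is a pair $(\eta,\xi)\in W_{<s+1}\oplus W_{<s}$ with $\eta_{i,p}=z_{i,p}\xi_{i,p}$. In $\C^{3m}$, the subspaces $W_{<s+1}$ and $W_{<s}$ are orthogonal complements for the scalar product with weights $\tau_i$. Hence $H^0(\cV)=\ker\Omega_z$. On the other hand $\cV/L\simeq\O(-2)^3$, so $H^0(\cV)=H^0(L)$. Thus the corank is three, and $z$ determines $L$ and $f$. The image has dimension $3m-9=2n-6$.

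Conversely, take a family of points $z'$ near $z$, over any base scheme, along which $\Omega_{z'}$ has constant corank three. The kernel gives three sections spanning a subbundle of $W\otimes\cE$. It is Lagrangian, since the pairing of two such sections has degree at most $m-2$ and vanishes at all the $t_i$. Its fibres lie in $\LG^\circ$, so the family lifts to the smooth variety $F^\bt_{d,m}$. This proves the last assertion.
\end{proof}

Let $Y$ be the normalisation of the closure of the image of $\zeta$. Let $B\subset Y$ be the smooth curve cut out by $2n-7$ general hyperplanes, with degree $\delta$ and genus $g$.

\begin{lemma}\label{Lem:DegreeK}
We have $K_Y\cdot B\le-\delta$.
\end{lemma}

\begin{proof}
The curve $B$ maps birationally onto its image in a linear space $\P^7$. Let $\rho$ be the ramification divisor of this map. Let $N_B$ be the quotient of $T_{\P^7}|_B$ by the saturation of $T_B$, so that $\deg N_B=8\delta+2g-2-\deg\rho$.

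Let $\cK\subset W_{<s}\otimes\O_B$ be the kernel of $\Omega$, a subbundle of rank three. Let $\theta$ be the discriminant divisor of the induced form on the quotient. Then $\deg\theta=(n-3)\delta+2\deg\cK$, so the bundle $\Sym^2\cK^\vee\otimes\O(1)$ has degree $2n\delta-2\deg\theta$. Restricting derivatives of $\Omega$ to $\cK$ defines a map
$$\phi\colon T_{\P^7}|_B\to N_B\to\Sym^2\cK^\vee\otimes\O(1).$$
By Lemma~\ref{Lem:Determinantal}, the second arrow is generically an isomorphism. Let $\theta'$ be the divisor of its determinant. Comparing degrees, we get
$$2g-2=(2n-8)\delta+\deg(\rho-2\theta-\theta').$$

We claim that $\rho\le\theta+\theta'$. Let $b\in B$ have multiplicity $e>0$ in $\rho$, so that $z$ is constant modulo $\mathfrak m_b^{e+1}$. If the corank at $b$ exceeds three, all minors of size $n-3$ vanish to order greater than $e$, and so does the discriminant. If the corank is three, then $\cK$ and $\phi$ are also constant modulo $\mathfrak m_b^{e+1}$. The map $\phi$ is not surjective at $b$, for otherwise the corank three locus in $\P^7$ would be a smooth curve there, and $e$ would be zero. So $\theta'$ has multiplicity greater than $e$ at $b$. This proves the claim.

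Thus $2g-2\le(2n-8)\delta$, while adjunction gives $2g-2=K_Y\cdot B+(2n-7)\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Border}]
We apply Section~\ref{Sec:Canonical} with $(r,\epsilon)=(0,1)$. Let $\widetilde Y$ be the general fibre of $F\to\M_{0,m}$, a smooth projective model of $F^\bt_{d,m}$. We choose the resolution $M$ so that $\zeta$ induces a morphism $\zeta\colon\widetilde Y\to Y$. Restricting \eqref{Eq:Main} to $\widetilde Y$ and using Proposition~\ref{Prop:Local}, we get
\begin{equation}\label{Eq:Border}
K_{\widetilde Y}+\tfrac1{3m}\Delta\sim G,\qquad G\ge0 .
\end{equation}
Here $\Delta$ is the reduced divisor cut out by those $D$ for which $N=e_1=k_1=1$ and $f^*E|_{C_0}\simeq\O(a)^2$, with $2a=d-1$.

Let $\Theta$ be the sum of the $3m$ hyperplane sections $\{z_{i,p'}=z_{i,p''}\}$ of $Y$. We claim that $\Delta\le\zeta^*\Theta$. Take $D$ as above, with $f(C_1)=l_{i,p}$. On $S$, let $E'$ be the positive modification of $f^*E$ along $\O(1)\subset f^*E|_{C_1}$. It is trivial on $C_1$, so it descends to the product, and $E'|_{C_0}\simeq\O(a+1)\oplus\O(a)$. We can therefore compute the limits of the coordinates $z$ in $E'$.

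On $C_1$, the map $f^*E\to E'$ kills $\O(1)$ and has a constant line as its image. Looking at the node, we see that this line is not the fibre of $\O(a+1)$. So $z_{i,p'}$ and $z_{i,p''}$ have the same finite limit. At any other marked point the three limits are distinct, so two of them have a finite non-zero difference. Hence the limit point in $\P^{2n}$ lies on $\{z_{i,p'}=z_{i,p''}\}$. This proves the claim.

Push \eqref{Eq:Border} forward to $Y$. By Lemma~\ref{Lem:DegreeK},
$$0\le\zeta_*G\cdot B=K_Y\cdot B+\tfrac1{3m}\zeta_*\Delta\cdot B\le-\delta+\tfrac1{3m}\Theta\cdot B=0 .$$
Therefore $\zeta_*G=0$ and $\zeta_*\Delta=\Theta$. So $-K_Y\sim\frac1{3m}\Theta$ is $\QQ$-Cartier and ample. Moreover,
$$K_{\widetilde Y}-\zeta^*K_Y\sim G+\tfrac1{3m}(\zeta^*\Theta-\Delta),$$
and the right-hand side is effective and exceptional. Hence $Y$ is a Fano variety with canonical singularities. Such a variety is rationally connected by \cite{Zha06}. Finally, $F_{d,m}\to\M_{0,m}$ has rationally connected base and general fibre, so $F_{d,m}$ is rationally connected by \cite[Corollary~1.3]{GHS03}.
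\end{proof}

Our results leave two finer points open.

\begin{question}
Is $F_{3m-6,m}$ rational for odd $m\ge5$? What is the exact Kodaira dimension of $F_{3m-7,m}$, and of $F_{3m-6,m}$ for even $m$?
\end{question}

\end{document}
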